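\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\OMIN}{\operatorname{OMIN}}
\newcommand{\OMAX}{\operatorname{OMAX}}
\newcommand{\SN}{\operatorname{SN}}
\newcommand{\SR}{\operatorname{SR}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\con}{\mathbin{\lrcorner}}
\allowdisplaybreaks

\title[Inequivalence of the Super Maximal Structures]{The inequivalence of the super maximal operator system structures and its applications in Quantum Entanglement Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
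An operator system $\cl S$ carries two sequences of operator system structures, $\OMIN_k(\cl S)$ and $\OMAX_k(\cl S)$. The identity map is a completely bounded isomorphism between any two members of the first sequence. We prove that it is never one between two different members of the second sequence, when $\cl S$ is a $C^*$-algebra that is not subhomogeneous. Between any two such algebras we obtain, for every $k$, a $k$-positive map that is not a linear combination of $(k+1)$-positive maps. We also obtain a positive map that is not a linear combination of $2$-positive and $2$-copositive maps. Then we apply the construction to entanglement. We give pairs of states that a measurement of Schmidt number $k+1$ distinguishes perfectly, and that no measurement of Schmidt number $k$ distinguishes with more than a prescribed bias. Finally, we compute the growth rate of the $\OMAX_k$ norm on the tensor powers of a separable matrix.
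\end{abstract}

\maketitle

\section{Introduction}

The cones of $k$-positive maps decrease strictly with $k$, as Choi showed in~\cite{Choi}. His examples act on matrix algebras, so each of them is a difference of two completely positive maps. In infinite dimensions the passage from a cone to its linear span is a serious matter. Wittstock's theorem~\cite{Wi} identifies the span of the completely positive maps into $B(\cl H)$ with the space of completely bounded maps. For the intermediate cones, one would like to know first of all whether the span depends on $k$.

This question belongs to the theory of operator system structures. Extending the work of Paulsen, Todorov and Tomforde~\cite{PTT}, Xhabli~\cite{Xh} introduced the super $k$-minimal and super $k$-maximal structures $\OMIN_k(\cl S)$ and $\OMAX_k(\cl S)$. On matrix algebras their positive cones consist of the $k$-block positive matrices and of the matrices of Schmidt number at most $k$, respectively~\cite{JKPP}. One aim of~\cite{Xh} was to decide when $\cl S$ is completely boundedly isomorphic to one of these structures, and the problem was translated there into the automatic complete boundedness of $k$-positive maps. The closest later work is that of Aubrun, Davidson, M\"uller-Hermes, Paulsen and Rahaman~\cite{ADMPR}. For $k\le n$ they proved that the identity $\OMIN_k(M_n)\to M_n$ has completely bounded norm $(2n-k)/k$, and that the identity $M_n\to\OMAX_k(M_n)$ has completely bounded norm at least $c\sqrt{n/k}$.

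These results compare each level with $\cl S$ itself, and they leave open whether the levels differ from each other. There are reasons to expect that they do not. Every bounded map between operator spaces satisfies $\|\phi^{(k)}\|\le k\|\phi\|$, so the corresponding hierarchy of operator space structures collapses up to constants. The $k$-minimal structures collapse as well. On the maximal side the first step is strict: by the Schwarz inequality, $2$-positive maps are bounded on rows and on columns, and the transpose on $B(\ell^2)$ is not. This argument says nothing about the higher steps.

In this paper we prove that every step is strict. For each $k$,
$$\|\id:\OMAX_{k+1}(M_n)\to\OMAX_k(M_n)\|_{cb}\ \ge\ c_k\sqrt{\log n},$$
with an explicit $c_k>0$. It follows that Choi's separation survives the passage to linear spans, for maps between any two $C^*$-algebras that are not subhomogeneous. It also follows that the isomorphism problem of~\cite{Xh} has a single answer on the minimal side, but a different answer for each $k$ on the maximal side.

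The construction is explicit. We hide one maximally entangled pair of dimension $k+1$ among many pairs supported on its orthogonal complement, and we use its position to select a basis in an auxiliary system. Locking information with unbiased bases is an idea of~\cite{DHLST}. Our treatment of the remaining pairs, by expanding them into product vectors, is familiar from the discrimination of a maximally entangled state and its complement~\cite{CWY}. The new step is a nonlinear estimate that combines these two devices for all vectors of Schmidt rank $k$.

Section~\ref{prel} fixes the notation, and Section~\ref{smin} records the collapse of the minimal structures. The main estimate is proved in Section~\ref{smax}, and its consequences for $C^*$-algebras are drawn in Section~\ref{span}. In Section~\ref{qe} we turn to $k$-partially entanglement breaking channels, data hiding and tensor powers. There we also deduce, from the recent discovery of bound entanglement with negative partial transpose~\cite{Fa}, that the norm displayed above grows like a power of $n$ when $k=2$. We do not determine its order of growth for $k\ge3$.

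\section{Preliminaries}\label{prel}

We refer to~\cite{Pa} for operator systems and completely bounded maps. All $C^*$-algebras are unital, so a positive map $\phi$ between two of them satisfies $\|\phi\|=\|\phi(1)\|$. A $C^*$-algebra is {\bf subhomogeneous} if the dimensions of its irreducible representations have a finite bound. A linear map $\phi$ is {\bf $k$-copositive} if $(\phi(x_{ji}))\ge0$ for every positive $k\times k$ matrix $(x_{ij})$. We write {\bf ucp} for unital and completely positive. Two operator system structures on one space are {\bf equivalent} if the identity map is completely bounded in both directions. This is the only kind of isomorphism considered below.

\begin{thm}[\cite{Xh}]\label{basic}
Let $\cl S$ and $\cl T$ be operator systems, and let $k\le l$.
\begin{enumerate}[(i)]
\item The structures $\OMIN_k(\cl S)$ and $\OMAX_k(\cl S)$ depend only on the cone $M_k(\cl S)^+$, and their first $k$ cones are those of $\cl S$.
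\item A map $\cl S\to\cl T$ is $k$-positive if and only if it is completely positive on $\OMAX_k(\cl S)$.
\item The norm of $x\in M_m(\OMIN_k(\cl S))$ is the supremum of $\|\phi^{(m)}(x)\|$ over all ucp maps $\phi:\cl S\to M_k$.
\item The following identity maps are ucp:
$$\OMAX_k(\cl S)\to\OMAX_l(\cl S)\to\cl S\to\OMIN_l(\cl S)\to\OMIN_k(\cl S).$$
\end{enumerate}
\end{thm}

A {\bf bipartite space} is a Hilbert space $\bb C^n\otimes\bb C^m$ with this splitting. A tensor product of bipartite spaces is made bipartite by grouping the first factors together and the second factors together. The {\bf Schmidt rank} $\SR(\xi)$ of a vector is the least number of product vectors with sum $\xi$. We write $\SN_k$ for the cone of finite sums of matrices $\xi\xi^*$ with $\SR(\xi)\le k$. Its elements have {\bf Schmidt number} at most $k$, and those of $\SN_1$ are {\bf separable}. A self-adjoint matrix $W$ is {\bf $k$-block positive} if $\tr(WX)\ge0$ for all $X\in\SN_k$. The trace is not normalized. We write $\tr_1$ for the partial trace over the first factor and $X^\Gamma$ for the partial transpose on the second.

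Let $\cl F$ and $\cl G$ be bipartite spaces. For $z\in\cl F$ and $\xi\in\cl F\otimes\cl G$, set
$$z\con\xi=(z^*\otimes I)\xi\in\cl G .$$
Then $\langle(zz^*\otimes Y)\xi,\xi\rangle=\langle Y(z\con\xi),z\con\xi\rangle$ for every operator $Y$ on $\cl G$. If $z$ and $\xi$ are product vectors, so is $z\con\xi$. Hence in general
\begin{equation}\label{rank}
\SR(z\con\xi)\le\SR(z)\,\SR(\xi).
\end{equation}

We shall use the following standard facts, for which see~\cite{JKPP,Xh}.
\begin{enumerate}
\item[(S1)] The cone $\SN_k$ is closed and has $I$ as an interior point. The cone $\SN_k$ and the cone of $k$-block positive matrices are both invariant under $X\mapsto(a\otimes b)X(a\otimes b)^*$.
\item[(S2)] If $X\in\SN_k$ and $Y\in\SN_1$, then $X\otimes Y\in\SN_k$. Consequently, if $W$ is $k$-block positive and $Y\in\SN_1$, then $W\otimes Y$ is $k$-block positive, by \eqref{rank}.
\item[(S3)] A map $\phi:M_n\to M_m$ is $k$-positive if and only if its {\bf Choi matrix} $C_\phi=\sum_{i,j}E_{ij}\otimes\phi(E_{ij})$ is $k$-block positive. It is $k$-copositive if and only if $C_\phi^\Gamma$ is $k$-block positive. It is $k$-partially entanglement breaking if and only if $C_\phi\in\SN_k$.
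\item[(S4)] Under the identification $M_m(M_n)=M_n\otimes M_m$, the positive cone of $M_m(\OMAX_k(M_n))$ is $\SN_k$.
\end{enumerate}
By (S4), the norm of a self-adjoint $X$ in $M_m(\OMAX_k(M_n))$ is
$$\|X\|_{(k)}=\min\{c\ge0:\ cI+X\in\SN_k\text{ and }cI-X\in\SN_k\}.$$

\section{The Super k-Minimal Structures}\label{smin}

On the minimal side, the comparison of the levels follows at once from the theorem of~\cite{ADMPR} that a unital $k$-positive map from an operator system into $M_l$, $k\le l$, has completely bounded norm at most $(2l-k)/k$.

\begin{prop}\label{min}
Let $\cl S$ be an operator system and let $k\le l$. Then
$$\|\id:\OMIN_k(\cl S)\to\OMIN_l(\cl S)\|_{cb}\le\frac{2l-k}{k}.$$
In particular, if $\cl S$ is equivalent to $\OMIN_k(\cl S)$ for one value of $k$, then it is equivalent to $\OMIN_k(\cl S)$ for every $k$.
\end{prop}

\begin{proof}
By Theorem~\ref{basic}(i), a ucp map $\cl S\to M_l$ is unital and $k$-positive on $\OMIN_k(\cl S)$. So its completely bounded norm there is at most $(2l-k)/k$. Now take the supremum in Theorem~\ref{basic}(iii). The inverse map is ucp by Theorem~\ref{basic}(iv), which gives the last assertion.
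\end{proof}

\section{The Super k-Maximal Structures}\label{smax}

Our goal is a matrix whose norm is at most one at level $k+1$ and large at level $k$. It is assembled from two ingredients.

\medskip\noindent{\bf Admissible Projections}

\begin{defn}
A nonzero projection $P$ on $\cl F=\bb C^d\otimes\bb C^d$ is {\bf $k$-admissible} if its range contains no nonzero vector of Schmidt rank at most $k$, and $Q=I-P$ is separable.
\end{defn}

The unit vectors of Schmidt rank at most $k$ form a compact set. So for a $k$-admissible $P$ there is a constant $\kappa>0$ such that
\begin{equation}\label{kappa}
\kappa Q-P\ \text{ is $k$-block positive.}
\end{equation}

\begin{lemma}\label{examples}
\begin{enumerate}[(a)]
\item Let $P$ be the projection onto the span of $\sum_{i=1}^de_i\otimes e_i$, $d\ge2$. Then $I-P$ is separable and $P\in\SN_d$. If $d=k+1$, then $P$ is $k$-admissible and \eqref{kappa} holds with $\kappa=k$.
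\item There is a $1$-admissible projection $P$ on $\bb C^3\otimes\bb C^3$ with $P=P^\Gamma\in\SN_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Integrating over the unit sphere of $\bb C^d$, we have
\begin{equation}\label{sphere}
\int uu^*\otimes\bar u\bar u^*\,du=\frac{I+dP}{d(d+1)}.
\end{equation}
Hence $I-P=(d+1)\int uu^*\otimes(I-\bar u\bar u^*)\,du$, which is separable. A matrix $x$ of rank at most $k$ satisfies $|\tr x|^2\le k\tr(x^*x)$. Thus $\langle P\xi,\xi\rangle\le\frac kd\|\xi\|^2$ whenever $\SR(\xi)\le k$. For $d=k+1$ this says that $\langle P\xi,\xi\rangle\le k\langle Q\xi,\xi\rangle$.

(b) By~\cite{UPB}, there are five orthonormal real product vectors in $\bb C^3\otimes\bb C^3$ whose orthogonal complement contains no nonzero product vector. Let $P$ be the projection onto that complement. Then $P$ is $1$-admissible, and $P^\Gamma=P$ because the vectors are real. By~\cite{YLT}, every positive matrix on $\bb C^3\otimes\bb C^3$ with positive partial transpose lies in $\SN_2$.
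\end{proof}

\medskip\noindent{\bf The Auxiliary System}\medskip

Let $p$ be an odd prime and let $\zeta=e^{2\pi i/p}$. For $j,a\in\{1,\dots,p\}$ set
$$e_{j,a}=p^{-1/2}\big(\zeta^{\,jx^2+ax}\big)_{x=1}^p\in\bb C^p,\qquad F_{j,a}=e_{j,a}e_{j,a}^*.$$
For each $j$, the vectors $e_{j,a}$ form an orthonormal basis. These bases are mutually unbiased~\cite{WF}: the quadratic Gauss sum gives $\tr(F_{j,a}F_{j',b})=1/p$ for $j\ne j'$.

Let $g=2^p$, and let $\gamma_1,\dots,\gamma_p\in M_g$ be anticommuting self-adjoint unitaries. They have trace zero. For real $c\in\bb R^p$ we have $(\sum_ac_a\gamma_a)^2=\|c\|_2^2I$. Splitting into real and imaginary parts, we get
\begin{equation}\label{cliff}
\Big\|\sum_ac_a\gamma_a\Big\|\le\sqrt2\,\|c\|_2\qquad(c\in\bb C^p).
\end{equation}
On the bipartite space $\cl G=\bb C^p\otimes\bb C^g$ define
$$Z_j=\sum_{a=1}^pF_{j,a}\otimes\gamma_a,\qquad
\nu_j(x)=\Big(\sum_{a=1}^p\big\langle(F_{j,a}\otimes I)x,x\big\rangle^2\Big)^{1/2}\quad(x\in\cl G).$$
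Each $Z_j$ is a self-adjoint unitary of trace zero, and $I\pm Z_j=\sum_aF_{j,a}\otimes(I\pm\gamma_a)$ is separable.

\begin{lemma}\label{aux}
Let $x\in\cl G$. Then
\begin{enumerate}[(i)]
\item $|\langle Z_jx,x\rangle|\le\sqrt2\,\SR(x)\,\nu_j(x)$ for every $j$;
\item $\sum_{j=1}^p\nu_j(x)\le\sqrt{2p}\,\|x\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $x=\sum_{t=1}^su_t\otimes w_t$, where $s=\SR(x)$ and the $w_t$ are orthonormal. Put $u_t(a)=\langle u_t,e_{j,a}\rangle$. Then $\langle(F_{j,a}\otimes I)x,x\rangle=\sum_t|u_t(a)|^2$, and
$$\langle Z_jx,x\rangle=\sum_{t,t'=1}^s\Big\langle\sum_au_t(a)\overline{u_{t'}(a)}\,\gamma_aw_t,\ w_{t'}\Big\rangle .$$
By \eqref{cliff}, followed by the Cauchy--Schwarz inequality over the $s^2$ pairs $(t,t')$,
\begin{align*}
|\langle Z_jx,x\rangle|&\le\sqrt2\sum_{t,t'}\Big(\sum_a|u_t(a)|^2|u_{t'}(a)|^2\Big)^{1/2}\\
&\le\sqrt2\,s\Big(\sum_a\Big(\sum_t|u_t(a)|^2\Big)^2\Big)^{1/2}=\sqrt2\,s\,\nu_j(x).
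\end{align*}

(ii) Assume $\|x\|=1$, and let $y\in M_p$ be the reduced density matrix of $x$. Let $\cl D_j$ be the span of the matrices $F_{j,a}-I/p$, $1\le a\le p$. Unbiasedness says that the spaces $\cl D_j$ are pairwise orthogonal in the Hilbert--Schmidt inner product. Let $y_j$ be the orthogonal projection of $y$ onto $\cl D_j$. The matrices $F_{j,a}$ form an orthonormal basis of $\bb CI\oplus\cl D_j$, so
$$\nu_j(x)^2=\sum_a\tr(yF_{j,a})^2=\frac1p+\|y_j\|_2^2 .$$
Bessel's inequality gives $\sum_j\nu_j(x)^2\le1+\|y\|_2^2\le2$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\medskip\noindent{\bf The Main Estimate}\medskip

Fix a $k$-admissible projection $P$ on $\cl F$ and a constant $\kappa$ as in \eqref{kappa}. Let $v$ and $q$ be the ranks of $P$ and $Q$. On $\cl F^{\otimes p}$ consider the projections
$$P_j=Q^{\otimes(j-1)}\otimes P\otimes Q^{\otimes(p-j)},\qquad R_j=Q^{\otimes(j-1)}\otimes P\otimes I^{\otimes(p-j)}.$$
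Since $PQ=0$ and $P+Q=I$, they satisfy
\begin{equation}\label{proj}
R_iP_j=P_iP_j=\delta_{ij}P_j,\qquad R_jQ^{\otimes p}=0,\qquad Q^{\otimes p}+\sum_jR_j=I .
\end{equation}
The bipartite space $\cl F^{\otimes p}\otimes\cl G$ has factors of dimensions $n_p=pd^p$ and $m_p=gd^p$. On it we define
$$H=\sum_{j=1}^pP_j\otimes Z_j,\qquad \Delta=\sum_{j=1}^pR_j\otimes Z_j,\qquad N=2\kappa kd\sqrt{vp}\ \,Q^{\otimes p}\otimes I .$$
By \eqref{proj},
\begin{equation}\label{alg}
\tr H=0,\qquad N\Delta=0,\qquad \Delta H=H^2=\sum_jP_j\otimes I,\qquad H^3=H .
\end{equation}
Since $\tr P_j=vq^{p-1}$, the ratio of the traces of $H^2$ and $N$ is
\begin{equation}\label{L}
L_p:=\frac{\tr H^2}{\tr N}=\frac{\sqrt{vp}}{2\kappa kdq}.
\end{equation}
In particular, $L_p\to\infty$ as $p\to\infty$.

Condition \eqref{kappa} bounds each term of $H$ by a fixed multiple of $Q^{\otimes p}\otimes I$ on vectors of Schmidt rank $k$. Adding these bounds would cost a factor $p$ and would prove nothing. The next result pays only $\sqrt p$.

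\begin{prop}\label{main}
The matrices $N+H$ and $N-H$ are $k$-block positive.
\end{prop}

\begin{proof}
Write $P=\sum_{i=1}^vy_iy_i^*$ with $y_i\in\cl F$. Write $Q=\sum_{\mu\in M}z_\mu z_\mu^*$, where $M$ is finite and the $z_\mu$ are product vectors. Put $C=\sqrt{2v}\,\kappa kd$.

\smallskip\noindent$(1)$ We claim that for every $j$ and every $\eta\in\cl F\otimes\cl G$ with $\SR(\eta)\le k$,
\begin{equation}\label{one}
|\langle(P\otimes Z_j)\eta,\eta\rangle|\le C\sum_{\mu\in M}\nu_j(z_\mu\con\eta).
\end{equation}
Define vectors $f_i,h_\mu\in\bb R^p$ with nonnegative entries by
\begin{align*}
f_i(a)&=\langle(F_{j,a}\otimes I)(y_i\con\eta),\,y_i\con\eta\rangle,\\
h_\mu(a)&=\langle(F_{j,a}\otimes I)(z_\mu\con\eta),\,z_\mu\con\eta\rangle .
\end{align*}
The matrix $(\kappa Q-P)\otimes(F_{j,a}\otimes I)$ is $k$-block positive, by \eqref{kappa} and (S2). Evaluating it at $\eta$ gives
$$\sum_if_i(a)\le\kappa\sum_\mu h_\mu(a)\qquad(1\le a\le p).$$
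By \eqref{rank}, each $y_i\con\eta$ has Schmidt rank at most $kd$. The $f_i$ have nonnegative entries, so $\sum_i\|f_i\|_2^2\le\|\sum_if_i\|_2^2$. Using Lemma~\ref{aux}(i), we obtain
\begin{align*}
|\langle(P\otimes Z_j)\eta,\eta\rangle|&\le\sum_i|\langle Z_j(y_i\con\eta),y_i\con\eta\rangle|\le\sqrt2\,kd\sum_i\|f_i\|_2\\
&\le\sqrt{2v}\,kd\,\Big\|\sum_if_i\Big\|_2\le C\,\Big\|\sum_\mu h_\mu\Big\|_2\le C\sum_\mu\|h_\mu\|_2 .
\end{align*}
Since $\|h_\mu\|_2=\nu_j(z_\mu\con\eta)$, this is \eqref{one}.

\smallskip\noindent$(2)$ Let $\xi\in\cl F^{\otimes p}\otimes\cl G$ with $\SR(\xi)\le k$. For $\mu=(\mu_1,\dots,\mu_p)\in M^p$ set
$$\xi_\mu=(z_{\mu_1}\otimes\dots\otimes z_{\mu_p})\con\xi\in\cl G .$$
Fix $j$, and expand each of the $p-1$ factors $Q$ in $P_j$. This expresses $\langle(P_j\otimes Z_j)\xi,\xi\rangle$ as a sum, over $(\mu_i)_{i\ne j}$, of terms $\langle(P\otimes Z_j)\eta,\eta\rangle$. Here $\eta$ is the contraction of $\xi$ with $z_{\mu_i}$ in each position $i\ne j$. The $z_{\mu_i}$ are product vectors, so $\SR(\eta)\le k$ by \eqref{rank}. Applying \eqref{one} to each term gives
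$$|\langle(P_j\otimes Z_j)\xi,\xi\rangle|\le C\sum_{\mu\in M^p}\nu_j(\xi_\mu).$$
The vectors $\xi_\mu$ on the right do not depend on $j$. We can therefore sum over $j$ and apply Lemma~\ref{aux}(ii) to each of them:
$$|\langle H\xi,\xi\rangle|\le C\sqrt{2p}\sum_{\mu\in M^p}\|\xi_\mu\|^2=C\sqrt{2p}\,\langle(Q^{\otimes p}\otimes I)\xi,\xi\rangle=\langle N\xi,\xi\rangle.\qedhere$$
\end{proof}

\begin{prop}\label{delta}
\begin{enumerate}[(i)]
\item If $P\in\SN_l$, then $I\pm\Delta\in\SN_l$. If moreover $P^\Gamma=P$, then $(I\pm\Delta)^\Gamma\in\SN_l$.
\item If $cI+\Delta\in\SN_k$, then $c\ge L_p$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{proj},
$$I\pm\Delta=Q^{\otimes p}\otimes I+\sum_jR_j\otimes(I\pm Z_j).$$
The first term is separable. Each of the others is the tensor product of one copy of $P$ with separable matrices, so (S2) applies. The partial transpose of a separable matrix is separable, which gives the second assertion.

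(ii) By Proposition~\ref{main} and \eqref{alg},
$$0\le\tr\big((N-H)(cI+\Delta)\big)=c\tr N-\tr H^2.\qedhere$$
\end{proof}

\begin{thm}\label{growth}
For all $k,n\in\bb N$,
$$\|\id:\OMAX_{k+1}(M_n)\to\OMAX_k(M_n)\|_{cb}\ \ge\ \frac{1}{2k^3(k+1)(k+2)}\sqrt{\frac{\log n}{2\log(2k+2)}}\,.$$
\end{thm}

\begin{proof}
Take $P$ from Lemma~\ref{examples}(a), with $d=k+1$. Then $v=1$, $\kappa=k$ and $q=k(k+2)$, so that
\begin{equation}\label{Lk}
L_p=\frac{\sqrt p}{2k^3(k+1)(k+2)}.
\end{equation}
Proposition~\ref{delta} gives $\|\Delta\|_{(k+1)}\le1$ and $\|\Delta\|_{(k)}\ge L_p$. Both inequalities persist if we place $M_{n_p}$ in a corner of $M_n$, $n\ge n_p$, and extend $\Delta$ by zero. For the first, the identity of the added corner is separable; for the second, compress to the original corner.

Let $x=\log n/\log(2d)$. If $x<3$, the asserted bound is less than $1$ and there is nothing to prove. Otherwise Bertrand's postulate provides an odd prime $p$ with $x/2\le p\le x$. Then $n_p=pd^p\le(2d)^p\le n$, and the result follows from \eqref{Lk}.
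\end{proof}

\section{The Linear Spans of the k-Positive Maps}\label{span}

We treat two cases together.
\begin{enumerate}[(a)]
\item The integer $k$ is arbitrary, $P$ is the projection of Lemma~\ref{examples}(a) with $d=k+1$, and a map is called {\bf regular} if it is $(k+1)$-positive.
\item We have $k=1$, $P$ is the projection of Lemma~\ref{examples}(b), and a map is called {\bf regular} if it is the sum of a $2$-positive map and a $2$-copositive map.
\end{enumerate}
In both cases the regular maps form a convex cone. It contains the completely positive maps and is stable under composition with them on either side.

\begin{prop}\label{finite}
In either case, there is a unital $k$-positive map $\phi_p:M_{n_p}\to M_{m_p}$ such that
$$\|\psi_+\|+\|\psi_-\|\ge L_p/2$$
whenever $\phi_p=\psi_+-\psi_-$ with $\psi_+,\psi_-$ regular.
\end{prop}

\begin{proof}
Let $W=2N-H$ and $b=\tr_1W$. By Proposition~\ref{main}, both $W$ and $W-N$ are $k$-block positive. In particular $b\ge\tr_1N$. The range of $P$ contains no nonzero product vector, so $\tr_1Q$ is invertible. Hence $\tr_1N$ and $b$ are positive definite.

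For a map $\psi:M_{n_p}\to M_{m_p}$ put
$$W_\psi=(I\otimes b^{1/2})\,C_\psi\,(I\otimes b^{1/2}),$$
and define $\phi_p$ by $W_{\phi_p}=W$. This map is $k$-positive by (S1) and (S3). It is unital because $\phi_p(I)=\tr_1C_{\phi_p}=I$.

Let $\psi$ be regular. We claim that $\tr(W_\psi(I\pm\Delta))\ge0$. In case (a), $W_\psi$ is $(k+1)$-block positive and $I\pm\Delta\in\SN_{k+1}$. In case (b), $W_\psi=W'+W''$, where $W'$ and $(W'')^\Gamma$ are $2$-block positive, while $I\pm\Delta$ and $(I\pm\Delta)^\Gamma$ lie in $\SN_2$. These memberships come from Proposition~\ref{delta}(i), and they prove the claim. It follows that
$$|\tr(W_\psi\Delta)|\le\tr W_\psi=\tr\big(b\,\psi(I)\big)\le\|\psi\|\tr W .$$
On the other hand, \eqref{alg} gives $\tr(W\Delta)=-\tr H^2$ and $\tr W=2\tr N$. Apply the last inequality to $\psi_+$ and $\psi_-$, add, and use \eqref{L}.
\end{proof}

The following lemma is well known; compare~\cite{Sm}. We include a proof for convenience.

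\begin{lemma}\label{retract}
If the $C^*$-algebra $\cl A$ is not subhomogeneous, then for every $n$ there are ucp maps $\alpha:M_n\to\cl A$ and $\beta:\cl A\to M_n$ with $\beta\circ\alpha=\id$.
\end{lemma}

\begin{proof}
Choose an irreducible representation $\pi$ whose space contains orthonormal vectors $\xi_1,\dots,\xi_n$. Apply Kadison's transitivity theorem to the real and imaginary parts of $\xi_1\xi_i^*$. We obtain $x_i\in\cl A$ with $\pi(x_i)\xi_j=\delta_{ij}\xi_1$ and $\pi(x_i)^*\xi_1=\xi_i$. Then $h=\sum_ix_i^*x_i$ satisfies $\pi(h)\xi_j=\xi_j$.

Let $f(t)=\max(1,t)^{-1/2}$, and put $y_i=x_if(h)$ and $h'=\sum_iy_i^*y_i$. Then $h'\le1$, $\pi(y_i)\xi_j=\delta_{ij}\xi_1$ and $\pi(h')\xi_j=\xi_j$. The maps
$$\alpha(E_{ij})=y_i^*y_j+\delta_{ij}\frac{1-h'}{n},\qquad\beta(x)=\big(\langle\pi(x)\xi_j,\xi_i\rangle\big)_{i,j}$$
have the required properties.
\end{proof}

\begin{thm}\label{spans}
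Let $\cl A$ and $\cl B$ be $C^*$-algebras, neither of which is subhomogeneous.
\begin{enumerate}[(a)]
\item For every $k\in\bb N$ there is a unital $k$-positive map $\cl A\to\cl B$ that is not a linear combination of $(k+1)$-positive maps $\cl A\to\cl B$.
\item There is a unital positive map $\cl A\to\cl B$ that is not a linear combination of $2$-positive and $2$-copositive maps $\cl A\to\cl B$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cl C$ denote either the cone of $k$-positive maps $\cl A\to\cl B$ or the cone of regular ones. Give the real vector space $\cl C-\cl C$ the norm
$$\|\phi\|_{\cl C}=\inf\{\|\psi_+\|+\|\psi_-\|:\ \phi=\psi_+-\psi_-,\ \psi_\pm\in\cl C\},$$
which dominates the operator norm. The cone $\cl C$ contains the sums of its absolutely convergent series. In case (b) this holds because the two summands of a regular map $\psi$ have norm at most $\|\psi(1)\|$. Hence $\cl C-\cl C$ is a Banach space.

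Suppose that every $k$-positive map is a linear combination of regular maps. Positive maps preserve adjoints, so the coefficients may be replaced by their real parts. Thus the Banach space built from the $k$-positive maps is contained in the one built from the regular maps. By the closed graph theorem, there is a constant $c$ such that every unital $k$-positive map $\cl A\to\cl B$ can be written as $\psi_+-\psi_-$, with $\psi_\pm$ regular and $\|\psi_+\|+\|\psi_-\|\le c$.

Take $\alpha,\beta$ from Lemma~\ref{retract} for $\cl A$ and $n_p$, and $\alpha',\beta'$ for $\cl B$ and $m_p$. Decompose $\alpha'\circ\phi_p\circ\beta=\psi_+-\psi_-$ as above. Then
$$\phi_p=\beta'\circ\psi_+\circ\alpha-\beta'\circ\psi_-\circ\alpha,$$
and Proposition~\ref{finite} yields $c\ge L_p/2$ for every odd prime $p$. This is impossible.

So some $k$-positive map $\phi$ lies outside the span of the regular maps. Scale it so that $\phi(1)\le1$, and add the completely positive map $x\mapsto s(x)(1-\phi(1))$, where $s$ is a state. The result is unital and still lies outside that span.
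\end{proof}

Part (b) strengthens, for these algebras, the existence of atomic maps~\cite{TT}, that is, of positive maps that are not sums of a $2$-positive and a $2$-copositive map. We now obtain the complete comparison of the maximal structures on a $C^*$-algebra.

\begin{thm}\label{tfae}
Let $\cl A$ be a $C^*$-algebra and let $1\le k<l$. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $\OMAX_k(\cl A)$ and $\OMAX_l(\cl A)$ are equivalent.
\item For every Hilbert space $\cl H$, every $k$-positive map $\cl A\to B(\cl H)$ is a linear combination of $l$-positive maps.
\item $\cl A$ is subhomogeneous.
\item $\cl A$ is equivalent to $\OMAX_j(\cl A)$ for every $j$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). A $k$-positive map $\cl A\to B(\cl H)$ is completely positive on $\OMAX_k(\cl A)$, hence completely bounded on $\OMAX_l(\cl A)$. By Wittstock's extension and decomposition theorems~\cite[Chapter 8]{Pa}, it is a linear combination of completely positive maps on $\OMAX_l(\cl A)$. These are $l$-positive on $\cl A$, so (ii) holds.

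That (ii) implies (iii) follows from Theorem~\ref{spans}(a) with $\cl B=B(\ell^2)$.

Assume (iii), and let $m$ bound the dimensions of the irreducible representations. Then $\cl A^{**}=\bigoplus_{i\le m}M_i\otimes\cl Z_i$ with $\cl Z_i$ abelian~\cite[IV.1.4]{Bl}. Let $\phi:\cl A\to B(\cl H)$ be unital and positive, and extend it to a unital positive map on $\cl A^{**}$. Let $T$ act on the $i$th summand by $x\otimes z\mapsto\tr(x)I_i\otimes z$. By \eqref{sphere}, the maps $x\mapsto\tr(x)I_i$ and $x\mapsto\tr(x)I_i+x$ have separable Choi matrices. So both have the form $x\mapsto\sum_sf_s(x)b_s$, with positive functionals $f_s$ and positive matrices $b_s$. Each map $z\mapsto\phi(b_s\otimes z)$ is positive on an abelian algebra, hence completely positive. Therefore $\phi\circ T$ and $\phi\circ(T+\id)$ are completely positive, and $\|\phi\|_{cb}\le m+(m+1)$. Applying this to the identity $\cl A\to\OMAX_j(\cl A)\subseteq B(\cl H)$ gives (iv).

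Finally, (iv) clearly implies (i).
\end{proof}

In contrast with Proposition~\ref{min}, we have the following.

\begin{cor}
For every $k$ there is an operator system $\cl S$ with $\cl S=\OMAX_{k+1}(\cl S)$ that is not equivalent to $\OMAX_k(\cl S)$.
\end{cor}

\begin{proof}
Take $\cl S=\OMAX_{k+1}(B(\ell^2))$. By Theorem~\ref{basic}(i), $\OMAX_{k+1}(\cl S)=\cl S$ and $\OMAX_k(\cl S)=\OMAX_k(B(\ell^2))$. Now apply Theorem~\ref{tfae}.
\end{proof}

\section{The k-Partially Entanglement Breaking Channels and Measurements}\label{qe}

In the first two results of this section, $P$ is the projection of Lemma~\ref{examples}(a) with $d=k+1$, so that $L_p$ is given by \eqref{Lk}. A {\bf channel} is a completely positive trace preserving map. The {\bf completely depolarizing channel} $M_n\to M_m$ is $D(x)=\tr(x)I/m$.

\begin{cor}
For every $k\in\bb N$ and $\varepsilon\in(0,1)$ there are $(k+1)$-partially entanglement breaking channels $\Lambda_+$ and $\Lambda_-$ such that $\frac12(\Lambda_++\Lambda_-)=D$, while $(1-\varepsilon)D+\varepsilon\Lambda_+$ is not $k$-partially entanglement breaking.
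\end{cor}

\begin{proof}
Choose $p$ with $L_p>1/\varepsilon$, and let $\Lambda_\pm$ have Choi matrices $(I\pm\Delta)/m_p$. The $\gamma_a$ have trace zero, so the partial trace of $\Delta$ over the second factor vanishes. Thus $\Lambda_\pm$ preserve the trace. The Choi matrix of $(1-\varepsilon)D+\varepsilon\Lambda_+$ is a positive multiple of $\varepsilon^{-1}I+\Delta$. All the assertions now follow from (S3) and Proposition~\ref{delta}.
\end{proof}

\noindent{\bf Data Hiding}\medskip

A {\bf measurement of Schmidt number at most $k$} is a finite family $(E_\alpha)$ in $\SN_k$ with $\sum_\alpha E_\alpha=I$. This class contains every measurement that two parties can perform by local operations and classical communication with the help of a shared state of Schmidt number at most $k$. States that can be hidden from separable measurements go back to~\cite{TDL}. Distinguishability under restricted classes of measurements was studied in~\cite{MWW}, and unbounded gaps between several such classes were found in~\cite{AL}. We show that the gap between any two consecutive Schmidt numbers is as large as it can be.

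\begin{thm}\label{hide}
For every $k\in\bb N$ and every odd prime $p$, there are states $\rho_+,\rho_-$ on $\bb C^{n_p}\otimes\bb C^{m_p}$ with the following properties.
\begin{enumerate}[(i)]
\item A measurement of Schmidt number at most $k+1$ distinguishes $\rho_+$ from $\rho_-$ with certainty.
\item If $\rho_+$ and $\rho_-$ are equally likely, every measurement of Schmidt number at most $k$ identifies the state with probability at most
$$\frac12+\frac{k^3(k+1)(k+2)}{\sqrt p}\,.$$
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{alg}, the matrices $\rho_\pm=(H^2\pm H)/\tr H^2$ are states, and $\Delta\rho_\pm=\pm\rho_\pm$. So the measurement $E_\pm=(I\pm\Delta)/2$ distinguishes them with certainty. Its elements lie in $\SN_{k+1}$ by Proposition~\ref{delta}(i).

Let $(E_\alpha)$ have Schmidt number at most $k$. By Proposition~\ref{main},
$$\sum_\alpha|\tr E_\alpha(\rho_+-\rho_-)|=\frac{2}{\tr H^2}\sum_\alpha|\tr(E_\alpha H)|\le\frac{2\tr N}{\tr H^2}=\frac2{L_p}.$$
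The best success probability for this measurement is $\frac12$ plus one quarter of the left side.
\end{proof}

\noindent{\bf Tensor Powers}\medskip

We end by identifying when the $\OMAX_k$ norm grows exponentially along tensor powers. On a fixed bipartite space $\bb C^n\otimes\bb C^m$, set
$$\cl W_k=\{W=W^*:\ \tr W=1\text{ and }W^{\otimes r}\text{ is $k$-block positive for all }r\}.$$
These are the normalized Choi matrices of the maps all of whose tensor powers are $k$-positive; see~\cite{MRW} for $k=1$. Since $I$ is interior to $\SN_k$, the $k$-block positive matrices of trace one form a compact set. Hence $\cl W_k$ is compact, and it contains $I/(nm)$. By the bipolar theorem, every $X\in\SN_k$ satisfies
\begin{equation}\label{dual}
\|X\|_{(k)}=\max\{\tr(WX):\ W\text{ is $k$-block positive},\ \tr W=1\}.
\end{equation}

The next formula is in the spirit of Strassen's asymptotic spectra~\cite{St}. Its proof uses de Finetti's theorem through an informationally complete measurement, as in~\cite{CFS,BL}.

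\begin{thm}\label{rate}
For every separable $\sigma\ne0$ and every $k\in\bb N$,
$$\lim_{r\to\infty}\|\sigma^{\otimes r}\|_{(k)}^{1/r}=\max_{W\in\cl W_k}\tr(W\sigma).$$
Moreover, $\|\sigma^{\otimes r}\|_{(k)}^{1/r}$ is at least this maximum for every $r$.
\end{thm}

\begin{proof}
Call the maximum $\lambda$; it is positive. Using $W^{\otimes r}$ in \eqref{dual} gives $\|\sigma^{\otimes r}\|_{(k)}\ge\lambda^r$. Suppose now that $\lambda<\lambda_1<\lambda_2$, and that $\|\sigma^{\otimes r}\|_{(k)}\ge\lambda_2^r$ for infinitely many $r$.

\smallskip\noindent$(1)$ For each such $r$, choose a maximizer $W_r$ in \eqref{dual} for $X=\sigma^{\otimes r}$. By averaging, we may take it invariant under permutations of the $r$ copies. Put
$$f(j)=\tr\big(W_r(\sigma^{\otimes j}\otimes I^{\otimes(r-j)})\big)\qquad(0\le j\le r).$$
Then $f(0)=1$ and $f(r)\ge\lambda_2^r$. Fix $c$ such that $cI-\sigma$ is separable. Then $f(j+1)\le cf(j)$, and so every $f(j)$ is positive. Let $j$ be the least index with $f(j+1)\ge\lambda_1f(j)$; it exists because $\lambda_2>\lambda_1$. We have $\lambda_2^r\le\lambda_1^jc^{\,r-j}$, that is, $(\lambda_2/\lambda_1)^r\le(c/\lambda_1)^{r-j}$. Hence $r-j\to\infty$ as $r\to\infty$.

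For $s\le r-j$ define a matrix $V_{r,s}$ on $s$ copies by
$$\tr(V_{r,s}X)=f(j)^{-1}\tr\big(W_r(\sigma^{\otimes j}\otimes X\otimes I^{\otimes(r-j-s)})\big).$$
It has trace one and is permutation invariant, and it is $k$-block positive by (S2). Also $\tr(V_{r,1}\sigma)\ge\lambda_1$. By compactness and a diagonal argument, we may assume that $V_{r,s}\to V_s$ for every $s$. The $V_s$ inherit these properties, and $V_s$ is a marginal of $V_{s+1}$.

\smallskip\noindent$(2)$ Choose a basis $(G_a)$ of $M_n\otimes M_m$ that consists of products of positive matrices and satisfies $\sum_aG_a=I$. Such a basis is obtained by taking a basis of positive definite matrices in each factor and conjugating it by the inverse square root of its sum. The numbers $\tr\big(V_s(G_{a_1}\otimes\dots\otimes G_{a_s})\big)$ are the finite distributions of an exchangeable sequence. By de Finetti's theorem they equal $\int\theta(a_1)\cdots\theta(a_s)\,d\mu(\theta)$, for a probability measure $\mu$ on the simplex of probability vectors $\theta$. Let $W_\theta$ be the self-adjoint matrix with $\tr(W_\theta G_a)=\theta(a)$ for all $a$. Then $\tr W_\theta=1$ and $V_s=\int W_\theta^{\otimes s}\,d\mu(\theta)$.

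Let $X\in\SN_k$ act on $s$ copies. For all $a_1,\dots,a_t$, (S2) gives
$$\int\tr(W_\theta^{\otimes s}X)\,\theta(a_1)\cdots\theta(a_t)\,d\mu(\theta)=\tr\big(V_{s+t}(X\otimes G_{a_1}\otimes\dots\otimes G_{a_t})\big)\ge0 .$$
By Bernstein approximation, every nonnegative continuous function on the simplex is a uniform limit of nonnegative combinations of monomials. So $\tr(W_\theta^{\otimes s}X)\ge0$ on the support of $\mu$. As $s$ and $X$ were arbitrary, $W_\theta\in\cl W_k$ on that support. Thus
$$\lambda_1\le\tr(V_1\sigma)=\int\tr(W_\theta\sigma)\,d\mu(\theta)\le\lambda,$$
a contradiction.
\end{proof}

For $d\ge2$, let $t_k(d)$ be the largest $t$ for which every tensor power of the map $x\mapsto\tr(x)I-tx$ on $M_d$ is $k$-positive. These maps are completely positive for $t\le1/d$, and they are not positive for $t>1$. So $1/d\le t_k(d)\le1$. By the distillability criterion of~\cite{HHH}, $t_2(d)$ is the largest $t$ for which the Werner state proportional to $I-t\,\mathrm{SWAP}$ is undistillable. It was conjectured in~\cite{DSSTT,DCLB} that $t_2(d)=1/2$.

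\begin{cor}\label{werner}
Let $P$ be as in Lemma~\ref{examples}(a), with $d\ge2$ arbitrary, and let $Q=I-P$. Then $\|Q^{\otimes r}\|_{(d)}\le1$ for all $r$, and
$$\lim_{r\to\infty}\|Q^{\otimes r}\|_{(k)}^{1/r}=\frac{d^2-1}{d^2-d\,t_k(d)}.$$
In particular, $\|Q^{\otimes r}\|_{(2)}$ grows exponentially if and only if there is an undistillable Werner state on $\bb C^d\otimes\bb C^d$ with negative partial transpose.
\end{cor}

\begin{proof}
The matrix $I-Q^{\otimes r}=\sum_jQ^{\otimes(j-1)}\otimes P\otimes I^{\otimes(r-j)}$ lies in $\SN_d$, which gives the first assertion.

Average $W\in\cl W_k$ over the conjugations by $U\otimes\bar U$, $U$ unitary. This does not change $\tr(WQ)$. The average remains in $\cl W_k$, because its $r$th tensor power is an average of local unitary conjugates of $W^{\otimes r}$. So in Theorem~\ref{rate} we may take $W=aQ+bP$. The maximum is positive, which forces $a>0$. Then $W=(I-tdP)/(d^2-td)$ for some $t$, and $I-tdP$ is the Choi matrix of $x\mapsto\tr(x)I-tx$. Finally, $\tr(WQ)=(d^2-1)/(d^2-td)$ increases with $t$. The Werner state has negative partial transpose exactly when $t>1/d$.
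\end{proof}

Faisal~\cite[Theorem 2(c)]{Fa}, building on certificates of Tabia and Hsieh and of Brand\~ao, proved with computer assistance that the two-qutrit state proportional to $1579\,I-543\,\mathrm{SWAP}$ is undistillable. That is, $t_2(3)\ge543/1579$. We use this result only in the next corollary.

\begin{cor}
If $n=3^r$, then
$$\|\id:\OMAX_3(M_n)\to\OMAX_2(M_n)\|_{cb}\ \ge\ \Big(\frac{6316}{6291}\Big)^r\ \ge\ n^{0.0036}.$$
\end{cor}

\begin{proof}
Take $d=3$. Then $\|Q^{\otimes r}\|_{(3)}\le1$ by Corollary~\ref{werner}. The last assertion of Theorem~\ref{rate} gives $\|Q^{\otimes r}\|_{(2)}^{1/r}\ge8/(9-3\cdot\frac{543}{1579})=\frac{6316}{6291}$.
\end{proof}

\begin{remark}
The same argument replaces $\sqrt{\log n}$ in Theorem~\ref{growth} by a power of $n$ whenever $t_k(k+1)>1/(k+1)$. We have not proved this inequality for $k\ge3$. The results of Sections~\ref{smax} and~\ref{span} and Theorem~\ref{hide} do not require it.
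\end{remark}

\begin{thebibliography}{99}

\bibitem{ADMPR} G.~Aubrun, K.~R.~Davidson, A.~M\"uller-Hermes, V.~I.~Paulsen and M.~Rahaman, \emph{Completely bounded norms of $k$-positive maps}, J. Lond. Math. Soc. 109 (2024); arXiv:2401.12352.

\bibitem{AL} G.~Aubrun and C.~Lancien, \emph{Locally restricted measurements on a multipartite quantum system: data hiding is generic}, Quantum Inf. Comput. 15 (2015), 513--540.

\bibitem{BL} J.~Barrett and M.~Leifer, \emph{The de Finetti theorem for test spaces}, New J. Phys. 11 (2009), 033024.

\bibitem{UPB} C.~H.~Bennett, D.~P.~DiVincenzo, T.~Mor, P.~W.~Shor, J.~A.~Smolin and B.~M.~Terhal, \emph{Unextendible product bases and bound entanglement}, Phys. Rev. Lett. 82 (1999), 5385--5388.

\bibitem{Bl} B.~Blackadar, \emph{Operator Algebras}, Springer, 2006.

\bibitem{CFS} C.~M.~Caves, C.~A.~Fuchs and R.~Schack, \emph{Unknown quantum states: the quantum de Finetti representation}, J. Math. Phys. 43 (2002), 4537--4559.

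\bibitem{CWY} H.-C.~Cheng, A.~Winter and N.~Yu, \emph{Discrimination of quantum states under locality constraints in the many-copy setting}, Comm. Math. Phys. 404 (2023), 151--183.

\bibitem{Choi} M.-D.~Choi, \emph{Positive linear maps on $C^*$-algebras}, Canad. J. Math. 24 (1972), 520--529.

\bibitem{DHLST} D.~P.~DiVincenzo, M.~Horodecki, D.~W.~Leung, J.~A.~Smolin and B.~M.~Terhal, \emph{Locking classical correlations in quantum states}, Phys. Rev. Lett. 92 (2004), 067902.

\bibitem{DSSTT} D.~P.~DiVincenzo, P.~W.~Shor, J.~A.~Smolin, B.~M.~Terhal and A.~V.~Thapliyal, \emph{Evidence for bound entangled states with negative partial transpose}, Phys. Rev. A 61 (2000), 062312.

\bibitem{DCLB} W.~D\"ur, J.~I.~Cirac, M.~Lewenstein and D.~Bru\ss, \emph{Distillability and partial transposition in bipartite systems}, Phys. Rev. A 61 (2000), 062313.

\bibitem{Fa} I.~Faisal, \emph{Bound entanglement with negative partial transpose exists in every local dimension at least three}, arXiv:2611.34921 (2026).

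\bibitem{HHH} M.~Horodecki, P.~Horodecki and R.~Horodecki, \emph{Mixed-state entanglement and distillation: is there a ``bound'' entanglement in nature?}, Phys. Rev. Lett. 80 (1998), 5239--5242.

\bibitem{JKPP} N.~Johnston, D.~W.~Kribs, V.~I.~Paulsen and R.~Pereira, \emph{Minimal and maximal operator spaces and operator systems in entanglement theory}, J. Funct. Anal. 260 (2011), 2407--2423.

\bibitem{MWW} W.~Matthews, S.~Wehner and A.~Winter, \emph{Distinguishability of quantum states under restricted families of measurements with an application to quantum data hiding}, Comm. Math. Phys. 291 (2009), 813--843.

\bibitem{MRW} A.~M\"uller-Hermes, D.~Reeb and M.~M.~Wolf, \emph{Positivity of linear maps under tensor powers}, J. Math. Phys. 57 (2016), 015202.

\bibitem{Pa} V.~I.~Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge University Press, 2002.

\bibitem{PTT} V.~I.~Paulsen, I.~G.~Todorov and M.~Tomforde, \emph{Operator system structures on ordered spaces}, Proc. Lond. Math. Soc. 102 (2011), 25--49.

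\bibitem{Sm} R.~R.~Smith, \emph{Completely bounded maps between $C^*$-algebras}, J. Lond. Math. Soc. 27 (1983), 157--166.

\bibitem{St} V.~Strassen, \emph{The asymptotic spectrum of tensors}, J. Reine Angew. Math. 384 (1988), 102--152.

\bibitem{TT} K.~Tanahashi and J.~Tomiyama, \emph{Indecomposable positive maps in matrix algebras}, Canad. Math. Bull. 31 (1988), 308--317.

\bibitem{TDL} B.~M.~Terhal, D.~P.~DiVincenzo and D.~W.~Leung, \emph{Hiding bits in Bell states}, Phys. Rev. Lett. 86 (2001), 5807--5810.

\bibitem{Wi} G.~Wittstock, \emph{Ein operatorwertiger Hahn--Banach Satz}, J. Funct. Anal. 40 (1981), 127--150.

\bibitem{WF} W.~K.~Wootters and B.~D.~Fields, \emph{Optimal state-determination by mutually unbiased measurements}, Ann. Physics 191 (1989), 363--381.

\bibitem{Xh} B.~Xhabli, \emph{The super operator system structures and their applications in quantum entanglement theory}, J. Funct. Anal. 262 (2012), 1466--1497; arXiv:1107.2366.

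\bibitem{YLT} Y.~Yang, D.~H.~Leung and W.-S.~Tang, \emph{All $2$-positive linear maps from $M_3(\bb C)$ to $M_3(\bb C)$ are decomposable}, Linear Algebra Appl. 503 (2016), 233--247.

\end{thebibliography}

\end{document}
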